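# Optimal Model Checking for Disintegration Temporal Logic on Arbitrary Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disintegration Temporal Logic (DTL), due to Carelli and Finkbeiner, specifies probabilistic hyperproperties by conditioning on finite or infinite parts of an execution. Its qualitative fragment was known to be decidable for Markov chains that are precisely labeled and cascade-compatible with the formula. We remove both assumptions and determine the complexity. On arbitrary finite Markov chains, model checking is $(a+1)$-EXPSPACE-complete at alternation depth $a$. It is $k$-EXPSPACE-complete for a finer parameter, the rank $k$, and fixing the formula saves exactly one exponential in the worst case.

We also extend the linear fragment of DTL by conditioning on infinite traces and by arbitrary qualitative subformulas. The extension is again $k$-EXPSPACE-complete at rank $k$. At rank zero, which contains the original linear fragment, it is PSPACE-complete and remains solvable in time polynomial in the chain.

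## 1 Introduction

An observer who watches a probabilistic system forever can learn things that no finite observation reveals. Suppose that a secret bit slightly biases a public coin. Every finite sequence of outcomes is consistent with both values of the secret, yet the infinite sequence almost surely determines it. *Disintegration Temporal Logic* (DTL), introduced by Carelli and Finkbeiner [6], can speak about such an observer. For a secret $h$ and an output $o$, the formula

$$\mathbb P\bigl(\ \mathbb P(h\mid\{o\})>0\ \wedge\ \mathbb P(\neg h\mid\{o\})>0\ \bigr)=1 \tag{1}$$

says that the complete output almost surely leaves both values of the secret possible.

Model checking full DTL is undecidable, and [6] gives algorithms for two fragments. In the *qualitative fragment*, which contains (1), inner probabilities are compared only with $0$ and $1$. For alternation depth $a$, the algorithm of [6] uses space bounded by a tower of $a+1$ exponentials, under two assumptions. The chain must be *precisely labeled*, so that it has no hidden state. It must also be *cascade-compatible* with the formula, so that whatever is observed forever evolves without influence from the rest of the system. The second assumption excludes the biased coin, and more generally outputs whose future depends on an unobserved past. No lower bound is given.

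We show that the qualitative fragment is decidable on **all** finite Markov chains, with the same number of exponentials, and that this number is optimal at every depth. We obtain this from a sharper classification by *rank*. Alternation depth charges two exponentials for each until or release operator, whereas rank charges nothing for a temporal operator on its own.

The main idea concerns the alternative executions that an observer still considers possible after an infinite observation. Producing the same output as the true execution is not enough. At every step, the alternative must also be in a state that cannot be almost surely distinguished from the true state. We prove that a condition of this kind is sufficient as well as necessary. It is a safety condition, so conditioning becomes an operation on automata.

The *linear fragment* of [6] tests equations between probabilities conditioned on finite histories. Its algorithm takes time polynomial in the chain and exponential in the formula. We allow conditioning on infinite traces in this fragment, keep that time bound, and prove PSPACE-completeness. We also allow qualitative formulas inside the equations, again with matching bounds.

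The paper has the following structure:

- Section 2 fixes notation and states the results that we use.
- Section 3 gives examples and discusses earlier work.
- Section 4 treats the qualitative fragment.
- Section 5 treats the extended linear fragment.
- Section 6 concludes.

## 2 Preliminaries

### 2.1 Notations

Positions start at $0$. For an infinite word $x$, we write $x[m]$ for its prefix of length $m$ and $x^{\ge m}$ for the remaining suffix. For a finite word $y$ and a measure $\mu$ on infinite words, $\mu(y)$ is the measure of the cylinder $\mathsf{Cyl}(y)$, and $y\cdot\mu$ is the image of $\mu$ under $z\mapsto yz$. We write $\mu\perp\mu'$ for mutually singular measures.

Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-EXPSPACE allows space $\exp_k(\mathrm{poly}(n))$, so $0$-EXPSPACE is PSPACE. For TOWER, see [15]. All numbers in the input are rationals written in binary.

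### 2.2 Modeling the system

A *Markov chain* $M=(S,AP,l,P,\iota)$ has a finite state set $S$, a labeling $l:S\to2^{AP}$, a stochastic matrix $P$, and an initial distribution $\iota$. It is *precisely labeled* if $l$ is injective. A *path* uses only transitions of positive probability. It is *initial* if its first state has positive initial probability.

The random path is $X=X_0X_1\cdots$. Its law is $\nu$, or $\nu_s$ when the chain starts in $s$. For $B\subseteq AP$, we write $s\sim_B t$ if $l(s)\cap B=l(t)\cap B$. The *$B$-observation* of $X$ is $(l(X_i)\cap B)_{i\ge0}$. Its law under $\nu_s$ is $\mu_s^B$.

### 2.3 DTL

We state the semantics of [6] on paths. A *cut* is a map $C:AP\to\mathbb N\cup\{\omega\}$. At position $i$ it reveals the propositions $O_i(C)=\{a\mid i<C(a)\}$, giving the observation

$$Y^C=(l(X_i)\cap O_i(C))_{i\ge0}.$$

A formula $\varphi$ is evaluated in a *context* $(C,n)$, where $n$ is the current time, and defines an event $[\![\varphi]\!]_{C,n}$. Propositions and Boolean and temporal operators have their LTL meaning and leave $C$ unchanged. The term $\mathbb P(\varphi\mid[A],B)$ denotes the random variable $\nu([\![\varphi]\!]_{C',n}\mid Y^{C'})$, where

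$$C'(a)=\begin{cases}\omega&a\in B,\\ \max(C(a),n)&a\in A\setminus B,\\ C(a)&\text{otherwise.}\end{cases}$$

Empty conditions are omitted. Evaluation starts at time $0$ with the zero cut.

Events are defined up to null sets. There are only countably many contexts, so we may discard exceptional sets for all of them at once. Our algorithms first delete from $AP$ all propositions that do not occur in the formula.

For an occurrence of a subformula $\varphi$, let $B_\varphi$ be the union of the sets $B$ of all operators that strictly enclose it. A context $(C,n)$ is *admissible* for $\varphi$ if $C(a)=\omega$ on $B_\varphi$ and $C(a)\le n$ elsewhere. Only admissible contexts arise during evaluation.

A chain has the *cascade property* for $B$ if, at every time, the future $B$-observation is conditionally independent of the past trace given the past $B$-observation. An instance is *cascade-compatible* if this holds for every $B_\varphi$.

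### 2.4 Automata and algorithms

Büchi automata are nondeterministic and may block. A *safety automaton* is a Büchi automaton in which all states are accepting. An automaton is *unambiguous* if every word has at most one accepting run. We use the following results.

- **(F1)** Whether $\mu_s^B\perp\mu_t^B$ is decidable in polynomial time. This is the distance-one problem for labeled Markov chains, solved by Chen and Kiefer [7].
- **(F2)** The probability that a path of a Markov chain is accepted by a given unambiguous Büchi automaton is computable in NC [2].
- **(F3)** A Büchi automaton has an equivalent deterministic Rabin automaton whose states have polynomial-size descriptions, with transitions and acceptance pairs computable in polynomial space [14]. In its product with a Markov chain, almost every path enters a bottom strongly connected component (BSCC). That component almost surely determines acceptance [1].
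- **(F4)** An LTL formula $\varphi$ has an unambiguous Büchi automaton with $2^{O(|\varphi|)}$ states, which can be generated in polynomial space [20, 2].
- **(F5)** Rational matrix powers, ranks, kernels, and solutions of linear systems are computable in NC [4], and NC computations need only polylogarithmic space. Hence an NC computation on an object generated in space $\sigma$ can be performed in space $\mathrm{poly}(\sigma)$.

## 3 Expressing properties beyond cascades

### 3.1 Deniability and declassification

**Example 1.** A chain chooses $h$ uniformly at time $0$ and keeps it forever. At every step it independently sets $o$, with probability $p\in(0,1)$ if $h$ holds and probability $1/2$ otherwise. If $p=1/2$, formula (1) holds. If $p\ne1/2$, the frequency of $o$ determines $h$, and (1) fails.

The transition graph is the same for all $p$. The automata of [6] depend only on that graph and the labels, so the cascade assumption cannot simply be dropped from their construction.

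**Example 2.** Take $p\neq1/2$, regard $o$ as declassified, and add an output $c$ that copies $h$. The formula

$$\mathbb P\bigl(\mathbb P(h\mid\{o,c\})=\mathbb P(h\mid\{o\})\bigr)=1$$

says that $c$ reveals nothing about $h$ beyond the complete declassified trace. It is true, although the corresponding equation fails for every nonempty finite history. This formula lies in neither fragment of [6]. It is covered by Section 5.

### 3.2 Related logics and problems

Chen and Kiefer [7] decide singularity of two hidden Markov models by linear programming and study the limit of their likelihood ratio. Darwin and Kiefer [9] compute in PSPACE the probability that this limit is positive, using a Markov chain on pairs of a state and a set of states. Their result is the closest predecessor of Lemma 5. In our terms, it treats one operator applied to a property of the initial state. Lemma 5 allows any $\omega$-regular argument and returns a small nondeterministic automaton, which makes nesting possible at optimal cost. Lemma 10(b) is a form of the merging of opinions of Blackwell and Dubins [3].

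Exponential hierarchies are known for quantified temporal logic [16], HyperCTL$^*$ [10], logics of knowledge and time [5], and automatic structures [11]. Our lower bound uses Stockmeyer's yardstick technique [17], as is usual in this area.

Several nearby probabilistic logics are undecidable. These include quantitative temporal-epistemic logic with perfect recall [19], and S1S with an almost-sure quantifier alongside its ordinary set quantifiers [12].

## 4 Qualitative Fragment

The qualitative fragment has the grammar

$$\begin{aligned}
\alpha&::=\psi\le r\mid\alpha\wedge\alpha\mid\neg\alpha,\qquad\qquad \psi::=\mathbb P(\gamma)\mid\psi+\psi\mid r\cdot\psi,\\
\gamma&::=a\mid\neg a\mid\gamma\wedge\gamma\mid\gamma\vee\gamma\mid\bigcirc\gamma\mid\gamma\,\mathcal U\,\gamma\mid\gamma\,\mathcal R\,\gamma\mid\mathbb P(\gamma\mid[A],B)>0\mid\mathbb P(\gamma\mid[A],B)=1.
\end{aligned}$$

The last two constructs are the *inner operators*, called *existential* and *universal* respectively. The negation $\bar\gamma$ of $\gamma$ is obtained by exchanging dual constructs.

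The *alternation depth* [6] is the maximum, over nesting paths, of the number of changes between existential and universal inner operators plus twice the number of occurrences of $\mathcal U$ and $\mathcal R$.

**Definition 3.** An inner operator $\xi'$ is a *child* of an inner operator $\xi$ if it lies in the scope of $\xi$ with no probabilistic operator in between. The child is *merged* if one of the following holds within that scope:

- Both are existential, and $\xi'$ is inside no left argument of $\mathcal U$ and no right argument of $\mathcal R$.
- Both are universal, and $\xi'$ is inside no right argument of $\mathcal U$ and no left argument of $\mathcal R$.

The *rank* of $\xi$ is the least positive integer that is at least the rank of every merged child and larger than the rank of every other child. The rank of a formula is the largest rank of its inner operators, or $0$ if there are none.

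Negation preserves rank. A child can fail to be merged only because of a change of type or an intervening $\mathcal U$ or $\mathcal R$. Therefore

$$\text{rank}\le\text{alternation depth}+1. \tag{2}$$

The gap can be large. For example, $\mathbb P(\Box\Diamond(\mathbb P(\Box\Diamond a\mid B)>0))\le r$ has rank $1$ and alternation depth $8$. Rank $0$ is LTL model checking, which is PSPACE-complete [8].

**Theorem 4.** *Let $k\ge1$. On arbitrary finite Markov chains, the following hold for the qualitative fragment.*

1. *Model checking formulas of rank at most $k$ is $k$-EXPSPACE-complete. Hardness holds already for precisely labeled, cascade-compatible instances.*
2. *For every fixed formula of rank at most $k$, model checking is in $(k-1)$-EXPSPACE. For some such formula it is $(k-1)$-EXPSPACE-hard.*
3. *Model checking formulas of alternation depth at most $k-1$ is $k$-EXPSPACE-complete. Hardness holds already without temporal operators.*
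4. *Without a bound on the rank, model checking is TOWER-complete.*

As in [6], our automata read a path together with a context. Over the alphabet $\Gamma=(S\times2^{AP})\cup S$, put

$$w(X,C,n)=(X_0,O_0(C))\cdots(X_{n-1},O_{n-1}(C))\,X_nX_{n+1}\cdots.$$

We call letters in $S\times2^{AP}$ *annotated* and letters in $S$ *plain*. An automaton *represents* an occurrence $\gamma$ if, for every admissible $(C,n)$, almost surely

$$X\in[\![\gamma]\!]_{C,n}\iff\text{the automaton accepts }w(X,C,n).$$

### 4.1 Eliminating a conditional probability

**Lemma 5.** *Let $\xi=(\mathbb P(\gamma\mid[A],B')>0)$, and let $\mathcal A$ be a Büchi automaton with state set $Q$ that represents $\gamma$. Then $\xi$ is represented by a safety automaton $\mathcal B$ with state set $S\times Q$, computable in space polynomial in $|M|+|\mathcal A|+|\Gamma|$.*

*Proof.* Put $B=B_\gamma$ and $\mu_s=\mu_s^B$. Let $\delta$ be the transition function of $\mathcal A$, and let $L_q\subseteq S^\omega$ be the set of plain words accepted from $q$. Define

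$$\mu_{s,q}(D)=\nu_s(X\in L_q\text{ and the $B$-observation of $X$ is in }D). \tag{3}$$

Call $(s,q)$ *plausible at $t$* if $\mu_{s,q}\not\perp\mu_t$.

**The automaton.** A pair $(s,q)$ is initial in $\mathcal B$ if $\iota(s)>0$ and $q$ is initial in $\mathcal A$. The automaton may move from $(s,q)$ to $(s',q')$ when $P(s,s')>0$ and:

- on an annotated letter $(t,O)$, we have $s\sim_{O'}t$ and $q'\in\delta(q,(s,O'))$, where $O'=O\cup A\cup B'$;
- on a plain letter $t$, we have $s\sim_Bt$, $q'\in\delta(q,s)$, and $(s,q)$ is plausible at $t$.

Fix an admissible context $(C,n)$, and let $C'$ be the updated cut. Then $O_i(C')=O_i(C)\cup A\cup B'$ for $i<n$, and $O_i(C')=B$ for $i\ge n$. Put

$$Y=Y^{C'},\qquad E=\{\mathcal A\text{ accepts }w(X,C',n)\},\qquad H=\{\nu(E\mid Y)>0\}.$$

Up to a null set, $H=[\![\xi]\!]_{C,n}$.

**Step 1 (Splitting at time $m$).** For $m\ge n$, let $R_m$ consist of the pairs $(s_m,q)$ with the following witness: an initial path $s_0\cdots s_m$ such that $s_i\sim_{O_i(C')}X_i$ for all $i<m$, and a run of $\mathcal A$ reaching $q$ on the first $m$ letters of $w(s_0s_1\cdots,C',n)$. The set $R_m$ depends only on $Y[m]$.

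For a value $y$ of $Y[m]$ and a measurable set $D$, we have

$$\nu(E,\ Y[m]=y,\ Y^{\ge m}\in D)>0\iff\mu_{s,q}(D)>0\text{ for some }(s,q)\in R_m(y). \tag{4}$$

Indeed, up to a null set, the event on the left is a finite union over the witnesses. By the Markov property, each witness contributes an event of probability $\nu(s_0\cdots s_m)\,\mu_{s_m,q}(D)$.

Let $\lambda=\sum_s\mu_s$. Let $D_{s,q}$ be the set where a fixed version of $d\mu_{s,q}/d\lambda$ is positive, and put $D_R=\bigcup_{(s,q)\in R}D_{s,q}$. We claim that, almost surely,

$$H=H_m,\qquad\text{where }H_m=\{Y^{\ge m}\in D_{R_m}\}. \tag{5}$$

By (4), $\nu(E\setminus H_m)=0$. Since $H_m$ is $Y$-measurable, $\nu(E\mid Y)$ vanishes almost surely outside $H_m$. This gives $H\subseteq H_m$.

Conversely, write the complement of $H$ as $\{Y\in K\}$. Its intersection with $E$ is null. By (4), each section $K_y=\{z\mid yz\in K\}$ is $\mu_{s,q}$-null for all $(s,q)\in R_m(y)$. Hence $\lambda(K_y\cap D_{R_m(y)})=0$. The law of $Y^{\ge m}$ is a mixture of the $\mu_s$, so it is absolutely continuous with respect to $\lambda$. Thus $H_m\setminus H$ is null, which proves (5).

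**Step 2 (A zero-one argument).** By (5) and the Markov property,

$$\nu(H\mid X_0,\ldots,X_m)=\mu_{X_m}(D_{R_m}).$$

By Lévy's zero-one law, the left side converges almost surely to $\mathbf 1_H$. The right side ranges over a finite set that does not depend on $m$. It is therefore eventually equal to $\mathbf 1_H$.

Moreover, $\mu_t(D_{s,q})>0$ exactly when $(s,q)$ is plausible at $t$. So, almost surely,

$$X\in H\iff\text{for infinitely many $m$, some pair in $R_m$ is plausible at }X_m. \tag{6}$$

**Step 3 (Correctness).** An infinite run of $\mathcal B$ on $w(X,C,n)$ supplies a pair as in (6) for every $m\ge n$.

For the converse, we show that plausibility propagates backwards. Suppose that $P(s,s')>0$, $P(t,t')>0$, $s\sim_Bt$, and $q'\in\delta(q,s)$. With $b=l(t)\cap B$,

$$\mu_t\ge P(t,t')\,(b\cdot\mu_{t'}),\qquad \mu_{s,q}\ge P(s,s')\,(b\cdot\mu_{s',q'}).$$

Thus, if $(s',q')$ is plausible at $t'$, then $(s,q)$ is plausible at $t$. Consequently, a witness for a pair in $R_m$ that is plausible at $X_m$ is a run of $\mathcal B$ of length $m$. If (6) supplies such pairs for infinitely many $m$, König's lemma gives an infinite run. Hence $\mathcal B$ represents $\xi$.

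**Step 4 (Deciding plausibility).** Take the deterministic automaton for $L_q$ from (F3). Call a path $s_0\cdots s_j$ from $s$ *winning* if the product of $M$ with this automaton first enters an accepting BSCC at time $j$.

Up to a $\nu_s$-null set, $L_q$ is the disjoint union of the cylinders of the winning paths. Hence $\mu_{s,q}$ is a countable sum of positive multiples of measures $y\cdot\mu_{s_j}$, where $y$ is the observation of $s_0\cdots s_{j-1}$. The restriction of $\mu_t$ to $\mathsf{Cyl}(y)$ is a sum of positive multiples of measures $y\cdot\mu_{t_j}$, over the paths $t_0\cdots t_j$ from $t$ whose first $j$ states produce $y$.

A measure is singular to a countable sum exactly when it is singular to every summand. So $(s,q)$ is plausible at $t$ if and only if there are a winning path $s_0\cdots s_j$ from $s$ and a path $t_0\cdots t_j$ from $t$ with

$$s_i\sim_Bt_i\quad(i<j),\qquad\mu_{s_j}\not\perp\mu_{t_j}.$$

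The last condition concerns only $M$ and is decided by (F1). The rest, including the BSCC test, consists of reachability questions in graphs whose vertices have polynomial-size descriptions. Polynomial space suffices by Savitch's theorem. ∎

### 4.2 Automata construction

We next handle the Boolean and temporal operators between two layers of conditioning.

**Lemma 6.** *Let $\xi_1,\ldots,\xi_r$ be the maximal occurrences of inner operators in $\gamma$. Let $\mathcal B_j$ be a safety automaton with $d_j$ states that represents $\xi_j$ if it is existential, and $\bar\xi_j$ otherwise. Let $J$ be a set of indices of existential $\xi_j$ that are inside no left argument of $\mathcal U$ and no right argument of $\mathcal R$. Then $\gamma$ is represented by a Büchi automaton with at most*

$$2^{O(|\gamma|+\sum_{j\notin J}d_j)}\prod_{j\in J}(2d_j+1)$$

*states. It can be generated in space polynomial in $|M|+|\gamma|+|AP|+\sum_j|\mathcal B_j|$. If $J=\emptyset$, it is unambiguous.*

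*Proof.* Replace each $\xi_j$ by a fresh proposition $p_j$. From the first plain letter onwards, run the automaton (F4) for the resulting LTL formula. Words outside $(S\times2^{AP})^*S^\omega$ are rejected. The values of the $p_j$ are supplied by the components below.

For $m\ge n$, the word $w(X,C,m)$ is obtained from $w(X,C,n)$ by annotating $X_n,\ldots,X_{m-1}$ with $B_\gamma$. The components can therefore simulate $\mathcal B_j$ on these words.

**Indices outside $J$.** Let $R_m$ be the set of states that $\mathcal B_j$ reaches on the annotated prefix of $w(X,C,m)$. The subset construction maintains this set deterministically. Let $Z_m$ be the set of states with an infinite run on the plain word $X^{\ge m}$. Then $\mathcal B_j$ accepts $w(X,C,m)$ exactly when $R_m\cap Z_m\ne\emptyset$, and this determines $p_j$ at time $m$.

The component guesses $(Z_m)_{m\ge n}$. A guess is correct if and only if, for all $m\ge n$,

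$$Z_m=\{q\mid\delta_j(q,X_m)\cap Z_{m+1}\ne\emptyset\}$$

and no state outside $Z_m$ has an infinite run on $X^{\ge m}$.

The first condition is local. For the second, we use the breakpoint construction of [13]. Keep a set of states, advance it by $\delta_j$, and reset it to the complement of $Z_m$ whenever it is empty. Require infinitely many resets. If the guess is correct, every such set dies out by König's lemma. If a state outside $Z_m$ has an infinite run, the local condition keeps that run outside all later guesses. The run is then caught at the next reset, and no further reset occurs.

This component has $2^{O(d_j)}$ states and exactly one accepting run.

**Indices in $J$.** The component either stays idle or simulates one run of $\mathcal B_j$. In the latter case, it supplies annotated letters up to a guessed time $m\ge n$ and plain letters from then on. It makes $p_j$ true only at time $m$. If it never switches, $p_j$ is never true. This takes $2d_j+1$ states.

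**Correctness.** For $j\in J$, the proposition $p_j$ occurs positively and is made true only where $\xi_j$ holds. Acceptance therefore implies $\gamma$.

Conversely, if a subformula holds at some time, it suffices to make each of its $p_j$, $j\in J$, true at most once. This follows by structural induction. The two sides of a conjunction contain different $p_j$. A disjunction or a next operator needs one argument at one time. The right argument of $\mathcal U$ and the left argument of $\mathcal R$ are needed at most once, and their other arguments contain no $p_j$ with $j\in J$.

Finally, a deterministic counter combines the Büchi conditions. For $J=\emptyset$, the guesses and the LTL run are unique, so the automaton is unambiguous. ∎

### 4.3 Correctness and the algorithm

For an input formula of length $f$ and a sufficiently large absolute constant $c$, define

$$N_0=0,\qquad N_k=\bigl(|S|\,2^{cf(1+N_{k-1})}\bigr)^f.$$

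For fixed $k\ge1$, we have $N_k\le\exp_k(\mathrm{poly}(|M|+f))$. If the formula is also fixed, then $N_1$ is polynomial in $|S|$, and $N_k\le\exp_{k-1}(\mathrm{poly}(|M|))$.

**Lemma 7.** *Every occurrence $\gamma$ of rank at most $k$ is represented by an unambiguous Büchi automaton with $2^{O(f(1+N_k))}$ states. It can be generated in space polynomial in $|M|+f+N_k$.*

*Proof.* Working from the inside out, we build a safety automaton for each existential operator and for the negation of each universal one. We apply Lemma 6 to the scope, with $J$ the set of merged children, and then apply Lemma 5.

We show by induction on the rank that an operator of rank $h$ needs at most $N_h$ states. Unfold the size bound along merged children. Children that are not merged have rank less than $h$. Each of the at most $f$ operators in the unfolding thus contributes a factor of at most $|S|\,2^{cf(1+N_{h-1})}$, which gives the bound.

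For $k\ge1$ we have $|\Gamma|\le N_k$, so all these automata can be computed and stored in the stated space. Finally, apply Lemma 6 to $\gamma$ with $J=\emptyset$. ∎

*Proof of the upper bounds in Theorem 4.* The outermost terms $\mathbb P(\gamma)$ are evaluated at time $0$, where $w(X,C,0)=X$. By Lemma 7 and (F2), each is a rational number computable in NC from an object generated in space $\mathrm{poly}(|M|+f+N_k)$. The remaining arithmetic comparisons are also in NC. By (F5), the whole computation takes space $\mathrm{poly}(|M|+f+N_k)$.

This proves the upper bounds in items 1 and 2. Item 3 follows from (2). Item 4 follows because the rank is at most $f$. ∎

### 4.4 Lower bounds

We read finite words as padded on the right with blanks $\sqcup$. The *convolution* of a tuple of words lists their letters position by position, up to the end of the longest word. A *test* is a condition on a tuple of words given by a deterministic finite automaton (DFA) on convolutions. Consider sentences

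$$\exists x_0\,\forall x_1\,\exists x_2\cdots\mathsf Q_kx_k\ \beta, \tag{7}$$

where the variables range over finite words and $\beta$ is a Boolean combination of tests. The following lemma is a standard yardstick argument. We prove it in the form that we need.

**Lemma 8.** *For $k\ge1$, truth of (7) is $k$-EXPSPACE-hard over fixed alphabets. It is $(k-1)$-EXPSPACE-hard if, in addition, $\beta$ is fixed except for its DFAs.*

*Proof.* For a set $H$ of pairs containing $(\sqcup,\sqcup)$, let $\mathrm{Sh}^H_\ell(x)$ say that $(x(p),x(p+\ell))\in H$ for all $p\ge0$.

**Tables.** Fix regular languages $I,K,F$ and a binary relation on letters. An *$\ell$-table* is a sequence of rows $u_0,\ldots,u_r$ of length $\ell$, with $r\ge1$, such that $u_0\in I$, $u_r\in F$, the other rows are in $K$, and vertically adjacent letters are related.

A *code* of the table is a word $z=\#^iu_0\cdots u_r\diamond$, for any $i\ge0$, where $\diamond$ is an end marker. The first letter of every row is marked, with special marks for $u_0$ and $u_1$.

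Being a code is the conjunction of one test and one condition $\mathrm{Sh}_\ell$. The test checks the format and membership of the rows in $I,K,F$. The shift condition requires the following:

- If $z(p)$ begins $u_0$, then $z(p+\ell)$ begins $u_1$.
- If $z(p)$ is in a row and $z(p+\ell)\ne\sqcup$, then $z(p)$ begins a row exactly when $z(p+\ell)$ begins a row or is $\diamond$.
- If both letters are in rows, they are related.

The first two requirements force all rows to have length $\ell$.

**Counters.** Let letters carry a bit and a carry. In each row, the first carry is $1$, and every later carry is the conjunction of the preceding bit and carry. The bit below a letter is the exclusive-or of its bit and carry. The first row has only zero bits, and the last row is the only one with only one bits.

There is exactly one such $\ell$-table, and it has $\ell2^\ell$ letters. Therefore

$$\mathrm{Sh}^H_{\ell2^\ell}(x)\iff\forall z\ \neg\bigl(T(x,z)\wedge\mathrm{Sh}^{H'}_\ell(z)\bigr). \tag{8}$$

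Here $H'$ is the shift condition for counter codes. The test $T$ performs their regular checks. It also checks that the letters of $x$ at the start of the table and at $\diamond$ form a pair outside $H$.

**Base cases.** The condition $\mathrm{Sh}^H_n(x)$ is a conjunction of $n$ tests with $O(n)$ states, one for each residue modulo $n$. It can also be written as $\forall z\,T'(x,z)$ with a single test of size $O(n)$, where $|z|$ selects the position $p$.

Put $\ell_0=n$ and $\ell_{j+1}=\ell_j2^{\ell_j}$, so that $\ell_j\ge\exp_j(n)$. By (8) and the first base case, $\mathrm{Sh}_{\ell_j}$ has a prenex definition with $j$ alternating quantifiers, beginning with $\forall$. The second base case gives $j+1$ quantifiers and a number of tests independent of $n$.

**Computations.** Fix a deterministic one-tape machine for a $j$-EXPSPACE-complete language. Choose $n$ polynomial in the input length so that its configurations fit in $\ell_j$ cells. Write each cell together with its two neighbors. Then consistency within a row is regular, and the next content of a cell is determined by the letter above it.

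Let $I$ describe the initial configuration and $F$ the accepting ones. The input is accepted exactly when an $\ell_j$-table exists. This is a statement $\exists x_0\,(T''(x_0)\wedge\mathrm{Sh}_{\ell_j}(x_0))$, with $T''$ of polynomial size. Take $j=k$ with the first base case, or $j=k-1$ with the second. ∎

*Proof of the lower bounds in Theorem 4.* By complementing DFAs, assume that $\beta$ in (7) is a positive combination of tests $T_1,\ldots,T_r$ on all $k+1$ variables. Let $\mathcal D_0$ accept all convolutions. For $j\ge1$, let $\mathcal D_j$ accept the convolutions that satisfy $T_j$ if $\mathsf Q_k=\exists$, and those that violate $T_j$ if $\mathsf Q_k=\forall$.

**Markov chain.** The chain chooses uniformly an index $j$ with $L(\mathcal D_j)\ne\emptyset$. It then walks randomly through $\mathcal D_j$, using all transitions after which acceptance is still reachable, and emits the letters that it reads. At an accepting state it stops with positive probability, after which it emits blanks forever.

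Propositions $AP_i$ encode the letters of $x_i$. A proposition $p_j$ records the chosen index throughout. One private proposition per state makes the chain precisely labeled.

The walk stops almost surely. A pair $(j,\bar x)$ has positive probability exactly when $\mathcal D_j$ accepts $\bar x$. In particular, every tuple $\bar x$ has positive probability.

**DTL formula.** Write $AP_{<i}=AP_0\cup\cdots\cup AP_{i-1}$. Obtain $\gamma_{k+1}$ from $\beta$ by replacing $T_j$ with

$$\mathbb P(p_j\mid AP_{<k+1})>0\quad\text{if }\mathsf Q_k=\exists,\qquad\quad\mathbb P(\neg p_j\mid AP_{<k+1})=1\quad\text{if }\mathsf Q_k=\forall.$$

For $i=k,\ldots,1$, let $\gamma_i$ be $\mathbb P(\gamma_{i+1}\mid AP_{<i})>0$ if $\mathsf Q_i=\exists$, and $\mathbb P(\gamma_{i+1}\mid AP_{<i})=1$ otherwise.

**Correctness.** Each replacement holds exactly when $T_j(\bar x)$ holds. The distribution of $\bar x$ is discrete and has full support. By downward induction, $\gamma_i$ therefore expresses $\mathsf Q_ix_i\cdots\mathsf Q_kx_k\,\beta$. Thus (7) is true exactly when $M\models\mathbb P(\gamma_1)>0$.

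The formula has rank $k$, alternation depth $k-1$, and no temporal operators. For the second part of Lemma 8, it does not depend on the input. The construction is also elementary when $k$ is part of the input, which gives TOWER-hardness.

**Cascade-compatible instances.** Alternatively, generate the words $x_i$ independently, each choosing uniformly between its letters and stopping at every step. Choose $j$ independently and run $\mathcal D_j$ as a monitor. Let $p_j$ become true once all words have ended and the chosen monitor $\mathcal D_j$ has accepted. Keep the private propositions.

In the formula, replace $p_j$ by $\Diamond p_j$ and $\neg p_j$ by $\Box\neg p_j$. The correctness argument and the rank are unchanged. Given the entire past, the future of $x_0,\ldots,x_{i-1}$ depends only on their own past. This is the cascade property for each $AP_{<i}$. ∎

## 5 Linear Fragment

The *extended linear fragment* has the grammar

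$$\begin{aligned}
\theta&::=\mathbb P(\gamma_1\mid[A_1],B_1)=\mathbb P(\gamma_2\mid[A_2],B_2)\ \mid\ \Box\theta\ \mid\ \bigcirc\theta\ \mid\ \mathbb P(\theta\mid[A],B)=1,\\
\chi&::=\mathbb P(\theta)=1\mid\chi\wedge\chi\mid\neg\chi,
\end{aligned}$$

where $\gamma_1,\gamma_2$ are as in Section 4. The rank of $\chi$ is the largest rank of these arguments. The linear fragment of [6] is contained in the case of rank $0$ with $B$, $B_1$, and $B_2$ empty.

**Theorem 9.** *For every $k\ge0$, model checking extended linear formulas of rank at most $k$ on arbitrary finite Markov chains is $k$-EXPSPACE-complete. For $k\geq1$, item 2 of Theorem 4 holds for this fragment as well. For $k=0$, the problem is also solvable in time $\mathrm{poly}(|M|)\cdot2^{O(|\chi|)}$.*

As in [6], we cross-multiply an equation to obtain a bilinear condition. The new difficulty is that this condition involves limits of likelihood ratios.

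### 5.1 Likelihood vectors

Consider one side $\gamma$ of an equation, and put $B=B_\gamma$. Take its unambiguous automaton from Lemma 7 and remove unreachable states. It is then unambiguous from every state. Add a separate initial and accepting state $\top$ that loops on all letters.

Define $\mu_{s,q}$ by (3), so that $\mu_{s,\top}=\mu_s^B$. Collect these measures in a column vector $\vec\mu$. For $b\subseteq B$, define a matrix

$$\Psi(b)_{(s,q),(s',q')}=\begin{cases}P(s,s')&l(s)\cap B=b\text{ and }q'\in\delta(q,s),\\0&\text{otherwise,}\end{cases}$$

and extend $\Psi$ multiplicatively to words. The languages of distinct states in $\delta(q,s)$ are disjoint, so

$$\vec\mu(yD)=\Psi(y)\vec\mu(D). \tag{9}$$

Let $\lambda=\sum_s\mu_{s,\top}$. The *likelihood vector* is $v=d\vec\mu/d\lambda$. Its entries lie in $[0,1]$. Let $\mathcal V$ be the span of the vectors $\vec\mu(y)=\Psi(y)\vec\mu(\varepsilon)$, over all finite words $y$, where $\varepsilon$ is the empty word.

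**Lemma 10.** *Fix $t\in S$, and let $Y$ be the $B$-observation under $\nu_t$.*

*(a) Almost surely, $v(Y)\in\mathcal V$, $v(Y)_{t,\top}>0$, and $\Psi(Y[1])\,v(Y^{\ge1})$ is a positive multiple of $v(Y)$.*

*(b) For each $u\in\mathcal V$, there are uniformly bounded random scalars $c_m$ such that*

$$\frac{\Psi(Y[m])u}{\lambda(Y[m])}-c_mv(Y)\longrightarrow0\quad\text{in probability.}$$

*(c) Let $\rho_m$ be the value of $\nu_t(Y[m]=y,X_m=s)/\lambda(y)$ at $(y,s)=(Y[m],X_m)$. Then $\nu_t(\rho_m\le\eta)\le\eta|S|^2$ for all $\eta>0$.*

*Proof.* Let $v_m(z)=\vec\mu(z[m])/\lambda(z[m])$. This is the $\lambda$-average of $v$ over a cylinder. By martingale convergence, $v_m\to v$ almost everywhere and in $L^1(\lambda)$. Also, $\mu_t^B\le\lambda$.

(a) Each $v_m$ lies in $\mathcal V$, and so does the limit. The entry $v_{t,\top}$ is the density of $\mu_t^B$, so it is $\mu_t^B$-almost surely positive. By (9), on $\mathsf{Cyl}(b)$ the density of $\vec\mu$ with respect to $b\cdot\lambda$ is $bz\mapsto\Psi(b)v(z)$. The density of $\lambda$ is the sum of the $\top$-entries of that vector. This sum is $\lambda$-almost everywhere positive on $\mathsf{Cyl}(b)$, and dividing by it gives $v(bz)$.

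(b) By linearity, assume $u=\vec\mu(x)$ for a finite word $x$. For $y=Y[m]$, put $c_m=\lambda(yx)/\lambda(y)\le1$. By (9),

$$\frac{\Psi(y)u}{\lambda(y)}-c_mv_m(Y)=\frac1{\lambda(y)}\int_{\mathsf{Cyl}(yx)}(v-v_m)\,d\lambda.$$

The expected norm of the right side is at most $\int\|v-v_m\|\,d\lambda$, which tends to $0$. Since $v_m\to v$, the claim follows.

(c) Sum over the pairs $(y,s)$ whose ratio is at most $\eta$. The result is at most $\eta\sum_{y,s}\lambda(y)=\eta|S|^2$. ∎

We now use superscripts $1$ and $2$ for the two sides of an equation. With $\otimes$ the Kronecker product, put

$$V(X)=v^1(Y^1)\otimes v^2(Y^2),\qquad\Phi(t)=\Psi^1(l(t)\cap B^1)\otimes\Psi^2(l(t)\cap B^2).$$

For a vector $u$ in this tensor space, let $u^\circ\in\mathbb R^{S\times S}$ be given by $u^\circ(s_1,s_2)=u((s_1,\top),(s_2,\top))$.

**Lemma 11.** *Let $(\mathcal F_t)_{t\in S}$ be sets of row vectors. Let $(\mathcal G_t)$ be the least family of subspaces such that $\mathcal F_t\subseteq\mathcal G_t$, and $\mathcal G_t\Phi(t)\subseteq\mathcal G_{t'}$ whenever $P(t,t')>0$. The following are equivalent.*

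1. *For all $t$ and $g\in\mathcal F_t$, we have $gV=0$ $\nu_t$-almost surely.*
2. *For every $t$, there is $u_t\in\mathcal V^1\otimes\mathcal V^2$ with $\mathcal G_tu_t=0$, $u_t^\circ\ge0$, and $u_t^\circ(t,t)=1$.*

*Proof.* **From 1 to 2.** Let $\mathcal N_t$ be the space of all $g$ with $gV=0$ $\nu_t$-almost surely. By Lemma 10(a), $\Phi(t)V(X^{\ge1})$ is almost surely a positive multiple of $V(X)$. Conditioning on $X_1=t'$ shows that $\mathcal N_t\Phi(t)\subseteq\mathcal N_{t'}$ whenever $P(t,t')>0$. Hence $\mathcal G_t\subseteq\mathcal N_t$.

The space $\mathcal G_t$ has a finite basis. By Lemma 10(a), almost every value of $V$ under $\nu_t$ is therefore a suitable $u_t$ after rescaling.

**From 2 to 1.** Fix $t$ and $g\in\mathcal F_t$, and work under $\nu_t$. Define

$$U_m=\frac{\Phi(X_0)\cdots\Phi(X_{m-1})\,u_{X_m}}{\lambda^1(Y^1[m])\,\lambda^2(Y^2[m])}.$$

We have $gU_m=0$, because $g\Phi(X_0)\cdots\Phi(X_{m-1})\in\mathcal G_{X_m}$.

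Expand the finitely many vectors $u_s$ in a product basis of $\mathcal V^1\otimes\mathcal V^2$, and apply Lemma 10(b) to both factors. This gives random scalars $c_m$ with $U_m-c_mV\to0$ in probability. In particular, $c_m\,gV\to0$ in probability.

It remains to keep $c_m$ away from zero. The matrices $\Psi$ do not mix $\top$ with other automaton states, and

$$\Psi(y)_{(t,\top),(s,\top)}=\nu_t(Y[m]=y,X_m=s)\qquad(|y|=m).$$

All terms in the expansion of $U_m^\circ(t,t)$ are thus nonnegative. Keeping only the one involving $u_{X_m}^\circ(X_m,X_m)=1$ gives $U_m^\circ(t,t)\ge\rho_m^1\rho_m^2$. Since $0\le V^\circ(t,t)\le1$, Lemma 10(c) yields

$$\limsup_m\ \nu_t(|c_m|<\eta^2/2)\le2\eta|S|^2.$$

Together with $c_m\,gV\to0$, this gives $\nu_t(gV\ne0)\le2\eta|S|^2$ for every $\eta>0$. ∎

### 5.2 Algorithm

*Proof of Theorem 9.* It suffices to decide $\mathbb P(\theta)=1$. Write $\theta$ as a sequence of operators $\star_1,\ldots,\star_d$, from outermost to innermost, applied to one equation.

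**Contexts.** An event has conditional probability $1$ almost surely exactly when it has probability $1$. The operator $\Box$ is a countable intersection. Hence $\mathbb P(\theta)=1$ holds exactly when the equation holds almost surely in every context obtained by letting each $\bigcirc$ take one step and each $\Box$ any number of steps.

Suppose that $\star_j$ takes the step from position $i$ to $i+1$. The set revealed at position $i$ to side $e\in\{1,2\}$ is then

$$O_j^e=B^e\cup A_e\cup\bigcup\{A\mid\star_{j'}\text{ has the condition }[A]\text{ for some }j'>j\}.$$

**The equation in one context.** Let the equation be evaluated at time $n$, and consider one side. Define $\Psi(t,O)$ like $\Psi(b)$, but with the conditions $s\sim_Ot$ and $q'\in\delta(q,(s,O))$. Let the row vector $a_0$ have entry $\iota(s)$ at $(s,q)$ for initial $q$, including $\top$, and $0$ elsewhere. Put

$$a=a_0\Psi(X_0,O_0)\cdots\Psi(X_{n-1},O_{n-1}),$$

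where $O_i$ is the set revealed at position $i$.

By unambiguity and the Markov property, the probability that $\gamma$ holds, the observed past is the given one, and the future observation lies in $D$ equals $\sum_{s,\,q\ne\top}a_{s,q}\mu_{s,q}(D)$. Without the requirement $\gamma$, it equals $\sum_sa_{s,\top}\mu_{s,\top}(D)$. Thus the value of this side is

$$\frac{\sum_{s,\,q\ne\top}a_{s,q}v_{s,q}}{\sum_sa_{s,\top}v_{s,\top}},$$

where $v$ is evaluated at the $B$-observation of $X^{\ge n}$. The denominator is almost surely positive.

Cross-multiplication turns the equation into

$$(a^1\otimes a^2)\,W\,V(X^{\ge n})=0.$$

Here $W$ is diagonal. Its entry at $((s_1,q_1),(s_2,q_2))$ is $1$ if $q_1\ne\top=q_2$, is $-1$ if $q_1=\top\ne q_2$, and is $0$ otherwise.

Given $X_0,\ldots,X_n$, the vectors $a^e$ are fixed and $X^{\ge n}$ has law $\nu_{X_n}$. Let $\mathcal F_t$ consist of all vectors $(a^1\otimes a^2)W$ arising from the contexts above and from initial paths with $X_n=t$. Then $\mathbb P(\theta)=1$ is exactly condition 1 of Lemma 11.

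**Computing the spaces.** Form a graph on $S\times\{1,\ldots,d+2\}$ whose edges carry matrices. Put $\Phi_j(t)=\Psi^1(t,O_j^1)\otimes\Psi^2(t,O_j^2)$. For all $t,t'$ with $P(t,t')>0$, the edges are:

| Edge | Matrix | Present when |
|---|---|---|
| $(t,j)\to(t',j+1)$ | $\Phi_j(t)$ | $\star_j=\bigcirc$ |
| $(t,j)\to(t',j)$ | $\Phi_j(t)$ | $\star_j=\Box$ |
| $(t,j)\to(t,j+1)$ | identity | $j\le d$ and $\star_j\ne\bigcirc$ |
| $(t,d+1)\to(t,d+2)$ | $W$ | always |
| $(t,d+2)\to(t',d+2)$ | $\Phi(t)$ | always |

Start with $a_0^1\otimes a_0^2$ at each $(t,1)$ with $\iota(t)>0$, and multiply along edges. The vectors arriving at $(t,d+2)$ span $\mathcal G_t$.

Take one copy of the vector space per vertex and one matrix per edge, and transpose. Computing the $\mathcal G_t$ then becomes an instance of the following task: find the least subspace of $\mathbb R^D$ that contains given vectors $z_i$ and is invariant under given matrices $\Theta_j$. Computing $\mathcal V^e$ is another instance, with $\vec\mu(\varepsilon)$ supplied by (F2).

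This task is in NC, by a sum-of-squares argument as in [18]. Products of fewer than $D$ matrices suffice to span the subspace. It is therefore the column space of

$$\sum_{h<D}T^h\Bigl(\sum_iz_iz_i^{\mathsf T}\Bigr),\qquad\text{where }T(Z)=\sum_j\Theta_jZ\Theta_j^{\mathsf T},$$

because this matrix is the sum of $zz^{\mathsf T}$ over those spanning vectors $z$. Further linear algebra in NC gives

$$\mathcal W_t=\{u^\circ\mid u\in\mathcal V^1\otimes\mathcal V^2,\ \mathcal G_tu=0\}\subseteq\mathbb R^{S\times S}.$$

**Complexity.** By Lemma 11, it remains to decide whether each polyhedron

$$\{x\in\mathcal W_t\mid x\ge0,\ x(t,t)=1\}$$

is nonempty. It has only $|S|^2$ coordinates, however large the automata are. If it is nonempty, it has a vertex. A vertex is the unique solution of the linear equations after some set of coordinates is set to zero. We enumerate these sets with $|S|^2$ bits, and solve each system and check its signs in NC.

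By Lemma 7 and (F5), the total space is polynomial in $|M|+|\chi|+N_k$. This proves both space bounds. For $k=0$, all objects have size $\mathrm{poly}(|M|)\cdot2^{O(|\chi|)}$, and polynomial-time linear programming gives the time bound.

**Hardness.** The formula $\mathbb P(\gamma)>0$ is equivalent to

$$\neg\Bigl(\mathbb P\bigl(\mathbb P(\gamma)=\mathbb P(a\wedge\neg a)\bigr)=1\Bigr),$$

which has the same rank. For $k\ge1$, the lower bounds follow from the instances in Section 4.4. For $k=0$, they follow from the PSPACE-hardness of qualitative LTL model checking [8], and already hold for the linear fragment of [6]. ∎

## 6 Conclusion

Qualitative DTL is decidable on all finite Markov chains, and we have determined its complexity at every rank and every alternation depth. The automata for inner operators depend on the transition probabilities only through the transition graph and the singularity relations between states. Those relations are computable in polynomial time.

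Almost-sure equations between conditional probabilities can be decided within the same space bounds, including equations that condition on different infinite observations. Inner thresholds strictly between $0$ and $1$ cannot be admitted in general, since the threshold $1/2$ already gives undecidability [6].
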